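\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cn}[1]{\langle #1\rangle}

\begin{document}
\title{Recognizing iterated blow-ups and stellar subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is NP-complete to decide whether a birational toric morphism of smooth projective toric $n$-folds, $n\geq 4$, is a composition of blow-ups along smooth centers. We also prove that it is NP-complete to decide whether one triangulation of a $d$-simplex, $d\geq 2$, is an iterated stellar subdivision of another. In particular, shortest factorizations are NP-hard to find.
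\end{abstract}

\maketitle

\section{Introduction}

By the weak factorization theorem \cite{Wlo,Mor,AKMW}, a birational map of smooth projective varieties in characteristic zero is a chain of blow-ups and blow-downs along smooth centers. In the toric case, Tschinkel and Zhang \cite{TZ} have now shown that for threefolds all the blow-ups can be placed first. Adiprasito and Pak \cite{AP} showed the same in every dimension for weighted blow-ups, by proving that two triangulations of a polyhedron have a common stellar subdivision. These results do not tell us when the blow-downs can be omitted altogether. We show that this question has no efficient answer unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{main1}
Fix $n\geq 4$. It is NP-complete to decide whether a birational toric morphism $f:Y\to X$ of smooth projective toric $n$-folds is a composition of blow-ups along smooth centers. The problem remains NP-hard when restricted to morphisms such that
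\begin{enumerate}
\item over every invariant affine open subset of $X$, the morphism $f$ is a composition of blow-ups along smooth centers of codimension two;
\item either $f$ is globally such a composition, or the fan of $Y$ cannot be obtained from the fan of $X$ by star subdivisions at any rays at all.
\end{enumerate}
\end{theorem}

For arbitrary stellar subdivisions we determine the complexity in every dimension, the case $d=1$ being trivial.

\begin{theorem}\label{main2}
Fix $d\geq 2$. Given triangulations $A$ and $B$ of a $d$-simplex with rational vertices, it is NP-complete to decide whether $B$ is obtained from $A$ by stellar subdivisions.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item In every dimension $n\geq4$ there is a birational morphism of smooth projective varieties which is a composition of blow-ups along smooth centers Zariski locally on the target, but not globally.
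\item For $n\geq 4$, it is NP-hard to compute the least length of a weak factorization, with irreducible centers, of a birational toric morphism of smooth projective $n$-folds.
\item For $d\geq2$, it is NP-hard to compute the least number of stellar subdivisions needed to make two triangulations of a $d$-simplex equal.
\end{enumerate}
\end{corollary}

For smooth projective surfaces, every birational morphism is a composition of point blow-ups, by Zariski's theorem. The analogous statement fails in dimension three, even locally \cite{Sally,Shannon} and even for toric varieties \cite{Oda}, and one is led to ask which morphisms do factor. Danilov \cite{Dan} proved that projective ones with fibers of dimension at most one do. Xie \cite{Xie} recently proved that projective toric morphisms of threefolds factor if flops are allowed as well. The problem of minimizing the number of stellar subdivisions is mentioned in \cite{AP}, where a cubic upper bound is proved in the plane. The closest hardness results known to us concern other moves: see \cite{Tancer} for collapses, and \cite{TT} for moves between triangulations of $3$-manifolds. We do not decide the case $n=3$ of Theorem \ref{main1}, and we do not settle Oda's strong factorization conjecture in dimension four or more.

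The new rays of a subdivision are given, so the only freedom is the order in which they are inserted. We construct a few small subdivisions, called gates, each of which restricts this order in a known way. Their basic ingredient is the relation between two adjacent bisections that Da Silva and Karu call Algorithm A \cite{DK}. The main point is to find two gates of opposite kinds: one forbids a given ray to be the first of three, and the other forbids it to be the last. Together they express that one ray is inserted between two others.

\subsection{Assumptions}
Varieties are defined over an algebraically closed field of any characteristic. Toric varieties are given by the rays and cones of their fans, and birational toric morphisms are induced by the identity of the lattice. All fans are simplicial. We refer to \cite{CLS} for toric geometry.

\section{Background}

\subsection{Star subdivisions}
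We write $\cn{v_1,\dots,v_k}$ for the cone spanned by $v_1,\dots,v_k$, and we name a ray by a generator. In a smooth fan we use primitive generators. A triangulation in $\mathbb R^d$ is regarded as a fan in $\mathbb R^{d+1}$ by placing it at height one; stellar subdivisions then become star subdivisions.

\begin{definition}
Let $v$ be a nonzero vector in the support of a fan, not on one of its rays. The \emph{star subdivision} at $v$ replaces each cone $\sigma$ containing $v$ by the cones $\cn{v}+\tau$, where $\tau$ is a face of $\sigma$ not containing $v$. We say that $v$ is \emph{inserted}, and that it is \emph{joined} to every ray of every such $\sigma$. A \emph{bisection} is the star subdivision at the \emph{midpoint} $u+w$ of a two-dimensional cone $\cn{u,w}$.
\end{definition}

A sequence of star subdivisions restricts to a sequence on any subfan, with the rays inserted in the same order. In a smooth fan, the star subdivision at the sum of the generators of a cone is the blow-up of the corresponding orbit closure. Thus a bisection is a blow-up along a smooth center of codimension two.

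Say that a cone \emph{crosses} a cone $\tau$ if it meets the relative interior of $\tau$ without containing $\tau$. All of our obstructions come from the following observation.

\begin{lemma}\label{cross}
Consider a sequence of star subdivisions ending in a fan $\Delta'$.
\begin{enumerate}
\item No cone of an intermediate fan crosses a cone of $\Delta'$.
\item Suppose that the sequence starts from $\cn{a,b,c}$, and that $\Delta'$ contains a cone $\cn{a,u,w}$ with $u$ and $w$ in the relative interiors of $\cn{a,b}$ and $\cn{a,c}$. Then no ray outside $\cn{a,b}\cup\cn{a,c}$ is joined to $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
An intermediate cone is a union of cones of $\Delta'$, and a cone of $\Delta'$ meeting the relative interior of $\tau\in\Delta'$ has $\tau$ as a face. This proves (1). In (2), the cone joining such a ray to $a$ would cross $\cn{a,u,w}$.
\end{proof}

Nothing is gained by allowing centers that are not invariant.

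\begin{lemma}\label{toric}
If a proper birational toric morphism $f:Y\to X$ of smooth toric varieties is a composition of blow-ups along smooth centers, then it is a composition of blow-ups of orbit closures.
\end{lemma}

\begin{proof}
We may take the centers irreducible and of codimension at least two. The center in $X$ is the image of an $f$-exceptional prime divisor. Since $f$ is an isomorphism over the torus, that divisor is invariant. So the center is an orbit closure, its blow-up is toric, and we conclude by induction.
\end{proof}

\subsection{Two NP-complete problems}

\begin{theorem}[Opatrn\'y \cite{Op}]\label{betw}
Given a finite set $S$ and a list of triples $(x,y,z)$ of distinct elements, it is NP-complete to decide whether $S$ has a total order in which $y$ lies between $x$ and $z$ for every listed triple.
\end{theorem}

\begin{theorem}[{\cite{Li,DJPSY}}]\label{sat}
Satisfiability is NP-complete for formulas in conjunctive normal form whose variable--clause incidence graph is planar, whose clauses have two or three distinct variables, and in which every variable occurs exactly three times, twice with one sign and once with the other.
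\end{theorem}

The last condition is obtained from Lichtenstein's theorem \cite{Li} by giving each occurrence its own variable and linking the copies by a cycle of implications.

\section{Gates}

\begin{definition}
A \emph{gate} is a fan $G$ with a subdivision $G'$ and some distinguished two-dimensional cones, the \emph{terminals}. Each terminal is subdivided in $G'$ exactly at its midpoint, and is labelled as an input or an output. An order on the terminals is \emph{realizable} if some sequence of star subdivisions from $G$ to $G'$ inserts their midpoints in that order.
\end{definition}

We name a terminal by its midpoint. In the first three lemmas, $G$ consists of the faces of $\cn{a,b,c}$, and
\[
m=a+b,\qquad q=a+c,\qquad r=b+c,\qquad p=a+b+c.
\]

\begin{lemma}\label{wire}
The \emph{wire}, with input $m$ and output $q$, is obtained by inserting $m$ and then $q$. The \emph{fork}, with input $m$ and outputs $q,r$, is obtained by inserting $m$ and then $q$ and $r$. In either gate, the realizable orders are those in which the input is first, and they are realized by bisections.
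\end{lemma}

\begin{proof}
After $m$, the rays $q$ and $r$ lie in different maximal cones, so their order is immaterial. Both gates contain $\cn{m,c}$. Inserting $q$ or $r$ first would create $\cn{q,b}$ or $\cn{r,a}$. These cross $\cn{m,c}$, because $q+b=r+a=m+c$.
\end{proof}

\begin{lemma}\label{or}
Put $s=p+b$ and $t=p+c$. The \emph{or-gate} has inputs $m,q$, output $r$, and maximal cones
\begin{gather*}
\cn{a,m,q},\quad \cn{m,q,p},\\
\cn{m,s,b},\quad\cn{r,s,b},\quad\cn{m,s,p},\quad\cn{r,s,p},\\
\cn{q,t,c},\quad\cn{r,t,c},\quad\cn{q,t,p},\quad\cn{r,t,p}.
\end{gather*}
Its realizable orders are those in which the output is not first, and they are realized by bisections.
\end{lemma}

\begin{proof}
Insert $m$, then $q$ and $r$ in either order, and then $p=m+c$, $s=m+r$ and $t=p+c$. This gives the listed cones. The list is invariant under exchanging $b$ and $c$, so we may also begin with $q$. Conversely, the first ray inserted is joined to $a$, so it is $m$ or $q$ by Lemma \ref{cross}(2).
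\end{proof}

\begin{lemma}\label{and}
The \emph{and-gate} has inputs $m,q$, output $r$, and maximal cones
\[
\cn{a,m,q},\quad\cn{m,q,p},\quad\cn{m,p,b},\quad\cn{q,p,c},\quad\cn{p,b,r},\quad\cn{p,c,r}.
\]
Its realizable orders are those in which the output is last.
\end{lemma}

\begin{proof}
Both $m,q,p,r$ and $q,m,p,r$ give this subdivision. Conversely, when $r$ is inserted it is joined to one of $a,m,q,p$. Lemma \ref{cross}(2) excludes $a$. Since $r+m=p+b$ and $r+q=p+c$, Lemma \ref{cross}(1) excludes $m$ and $q$. So $p$ precedes $r$. If at most one of $m,q$ preceded $p$, then $p=m+c=q+b$ would be joined to $a$, which is impossible.
\end{proof}

The next gate is four-dimensional. In it the letters $q$ and $p$ have new meanings.

\begin{lemma}\label{choice}
In $\cn{a,b,c,d}$ put
\begin{gather*}
m=a+b,\qquad r=b+c,\qquad q=c+d,\\
g=a+b+c,\qquad h=b+c+d,\qquad p=a+b+c+d.
\end{gather*}
The \emph{choice gate} has input $r$, outputs $m,q$, and fourteen maximal cones:
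\begin{gather*}
\cn{w,r,g,h},\ \cn{w,g,h,p},\ \cn{w,a,g,p},\ \cn{w,d,h,p},\ \cn{w,a,d,p}\qquad(w=m,q),\\
\cn{m,b,r,h},\quad\cn{m,b,d,h},\quad\cn{q,c,r,g},\quad\cn{q,c,a,g}.
\end{gather*}
Its realizable orders are those in which the input is not last, and they are realized by bisections.
\end{lemma}

\begin{proof}
The bisections $m$, $r$, $g=m+c$ and the bisections $r$, $m$, $g=a+r$ both produce
\[
\cn{a,m,g,d},\quad\cn{a,c,g,d},\quad\cn{m,r,g,d},\quad\cn{r,c,g,d},\quad\cn{m,b,r,d}.
\]
Continuing with $q=c+d$, $h=r+d$ and $p=g+d$ gives the listed cones. The list is invariant under $a\leftrightarrow d$, $b\leftrightarrow c$, which exchanges $m$ with $q$ and $g$ with $h$. This yields all four orders.

Conversely, take any sequence of star subdivisions producing the gate, and let $v$ be the first of $r,g,h,p$ to be inserted. Only $m$ and $q$ can precede $v$. So the fan at that moment has a cone that contains $\cn{m,b,c,q}$ and has $b$ and $c$ among its rays. That cone contains $v$, so $v$ is joined to $b$ and to $c$. Now
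\[
g+b=m+r,\qquad h+c=q+r,\qquad p+b=m+h,
\]
and $\cn{m,r}$, $\cn{q,r}$, $\cn{m,h}$ are cones of the gate. Lemma \ref{cross}(1) therefore forces $v=r$. If both $m$ and $q$ preceded $r$, then inserting $r$ would create $\cn{m,q,r}$. This cone contains $g+h=m+q+r$ but not $g$, so it crosses $\cn{g,h}$, a contradiction.
\end{proof}

If we do not insist on bisections, two adjacent triangles can do the same job.

\begin{lemma}\label{flat}
Let $G$ consist of the faces of two cones $\cn{a,b,c}$ and $\cn{a,b,o}$ meeting in $\cn{a,b}$. There is a gate on $G$, the \emph{planar choice gate}, with input $i=a+o$ and outputs $y=a+c$ and $z=b+o$, such that the orders $z<i<y$ and $y<i<z$ are realizable and the input is last in no realizable order.
\end{lemma}

\begin{proof}
Put $m=a+b$, $k=2a+b$, $n=2a+b+2c$ and $s=a+b+c$. Subdivide $\cn{a,b,c}$ into
\begin{gather*}
\cn{a,k,y},\quad\cn{k,y,n},\quad\cn{k,m,n},\quad\cn{m,n,s},\\
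\cn{m,s,b},\quad\cn{y,n,c},\quad\cn{n,s,c},\quad\cn{s,b,c}.
\end{gather*}
Since $n=k+2c=2y+b$ and $2s=2m+2c=n+b$, this subdivision results from each of the sequences $m,k,y,n,s$ and $y,k,n,m,s$.

On $\cn{a,b,o}$ take the or-gate with inputs $m,i$ and output $z$, and divide its cone $\cn{a,m,i}$ into $\cn{a,k,i}$ and $\cn{k,m,i}$. This subdivision results from each of $m,z,i,k$ and $i,k,m,z$, followed by the three interior rays of the or-gate in the appropriate order. Hence the sequences
\[
m,z,i,k,y,n,s\qquad\text{and}\qquad y,i,k,n,m,z,s,
\]
each followed by those three rays, realize the two stated orders.

Now take any sequence producing the gate. When $k$ is inserted it is joined to a ray $v$ of $\cn{a,b,o}$ outside $\cn{a,b}$. The cone $\cn{k,v}$ crosses neither $\cn{a,k,i}$ nor $\cn{k,m,i}$, so it runs along $\cn{k,i}$, and therefore $v=i$. Thus $i$ precedes $k$. By Lemma \ref{cross}(2), the first ray inserted in $\cn{a,b,o}$ is then $m$ or $i$.

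Suppose that $y$ and $z$ both precede $i$. Then this first ray is $m$, so both $m$ and $y$ precede $k$. The rays $n$ and $s$ lie in $\cn{a,m,c}\cap\cn{a,y,b}$. If the earlier of them were inserted before both $m$ and $y$ were present, it would be joined to $a$, contrary to Lemma \ref{cross}(2). So the first two rays inserted in $\cn{a,b,c}$ are $m$ and $y$. They create $\cn{m,y}$, which crosses $\cn{k,n}$ because $2(m+y)=k+n$. This is a contradiction.
\end{proof}

\section{Gluing gates and extending to an ambient fan}

\begin{definition}
A \emph{network} is a fan $K$ written as a union of gates. We require that a cone common to two gates has dimension at most two, and that a common two-dimensional cone is a terminal of both. The subdivisions of the gates then glue to a subdivision $K'$ of $K$.
\end{definition}

\begin{proposition}\label{glue}
The fan $K'$ is obtained from $K$ by star subdivisions if and only if some total order on the terminals restricts to a realizable order on every gate. If all these restrictions are realized by bisections, then $K'$ is obtained by bisections.
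\end{proposition}

\begin{proof}
Necessity follows by restriction. Given the order, choose a realizing sequence for each gate. A new ray that is not the midpoint of a terminal lies in only one gate. Run through the terminals in order. Before inserting each midpoint, insert all outstanding rays that precede it in the sequences of the gates containing it. At the end, finish the sequence of every gate. The resulting sequence restricts on each gate to the chosen one, so it produces $K'$.
\end{proof}

When $K$ lies in a larger fan $\Sigma$, the cones outside $K$ might impose further conditions on the order. We prevent this by a relative barycentric subdivision, a standard device in PL topology. Let $\Sigma_0$ be obtained from $\Sigma$ by star subdividing, in order of decreasing dimension, every cone of $\Sigma\setminus K$ of dimension at least two at the sum of its generators.

The fan $\Sigma_0$ still contains $K$. A cone of $\Sigma_0$ whose rays all belong to $K$ is a surviving cone of $\Sigma$, and hence lies in $K$. So every cone of $\Sigma_0$ is uniquely a sum $\tau+\rho$ of two faces, where $\tau\in K$ and $\rho$ has no ray in $K$. For any subdivision $L$ of $K$, put
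\[
\Sigma_0[L]=\{\tau'+\rho \;:\; \tau+\rho\in\Sigma_0,\ \tau'\in L,\ \tau'\subseteq\tau\}.
\]
This is a subdivision of $\Sigma_0$. It is smooth if $\Sigma$ and $L$ are smooth.

\begin{proposition}\label{extend}
The fan $\Sigma_0[K']$ is obtained from $\Sigma_0$ by star subdivisions if and only if $K'$ is so obtained from $K$. The same holds for bisections.
\end{proposition}

\begin{proof}
One direction is restriction. For the other, let $v$ lie in the support of $K$. The cone $\tau+\rho$ meets that support exactly in $\tau$, so $\tau'+\rho$ contains $v$ if and only if $\tau'$ does. Hence $L\mapsto\Sigma_0[L]$ commutes with star subdivision at $v$.
\end{proof}

\section{The Construction}

We prove Theorem \ref{main1} by reduction from Theorem \ref{betw}. Fix $S$ and a list of triples. We may assume that every element of $S$ occurs in some triple.

\subsection{\sc Step I - The network}
Let $\Phi$ be the smooth complete plane fan with rays
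\[
(1,0),\ (1,1),\ \dots,\ (1,N),\ (0,1),\ (-1,0),\ (0,-1).
\]
Let $\Sigma$ be the product of two copies of $\Phi$ and $n-4$ copies of the fan of $\mathbb P^1$. The letters $u,w$ will denote rays $(1,j)$ of the first factor, and $v$ will denote such rays of the second. Any two consecutive rays of the first factor span a cone together with any two consecutive rays of the second. A \emph{block} is a run of consecutive rays in one factor. Each block chosen below is disjoint from all the others, which is possible with $N$ linear in the size of the instance.

For every $x\in S$ choose a block of two rays in the first factor, spanning a cone $e_x$.

Let $e=\cn{u,u'}$ and $e'=\cn{w,w'}$ be cones of the first factor with no common ray. A \emph{cable} from $e$ to $e'$ consists of a new block $v,v'$ and four wires, on
\[
\cn{u,u',v},\qquad\cn{u,v,v'},\qquad\cn{w,v,v'},\qquad\cn{w,w',v'}.
\]
Their inputs and outputs are chosen to impose
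\[
e<\cn{u,v}<\cn{v,v'}<\cn{w,v'}<e'.
\]

For every triple $(x,y,z)$ we build two assemblies.
\begin{enumerate}
\item Take new blocks $u_1,u_2,u_3,u_4$ and $v$. Place an or-gate on $(a,b,c)=(v,u_2,u_3)$. Place a wire on $\cn{u_1,u_2,v}$ from $\cn{u_1,u_2}$ to the input $\cn{u_2,v}$, and a wire on $\cn{u_3,u_4,v}$ from $\cn{u_3,u_4}$ to the input $\cn{u_3,v}$. Run cables from $e_x$ to $\cn{u_1,u_2}$, from $e_z$ to $\cn{u_3,u_4}$, and from the output $\cn{u_2,u_3}$ to $e_y$.
\item Take new blocks $u_1,u_2,u_3,u_4$ and $v,v'$. Place a choice gate on $(a,b,c,d)=(v,u_2,u_3,v')$. Place a wire on $\cn{u_1,u_2,v}$ from the output $\cn{u_2,v}$ to $\cn{u_1,u_2}$, and a wire on $\cn{u_3,u_4,v'}$ from the output $\cn{u_3,v'}$ to $\cn{u_3,u_4}$. Run cables from $\cn{u_1,u_2}$ to $e_x$, from $\cn{u_3,u_4}$ to $e_z$, and from $e_y$ to the input $\cn{u_2,u_3}$.
\end{enumerate}

Each gate uses exactly one block of the second factor. Gates using different blocks meet only in the first factor, and every two-dimensional cone of the first factor lying in a gate is a terminal of that gate. Gates using the same block meet in at most a ray or in one of the terminals named above. So the gates form a network $K\subset\Sigma$.

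Consider the graph whose vertices are the terminals and whose edges are the wires. It is a disjoint union of trees $T_x$, $x\in S$. Each $T_x$ consists of paths joining $e_x$ to terminals of or-gates and choice gates.

\subsection{\sc Step II - Orders of insertion}

\begin{lemma}\label{orders}
If the instance has a solution, then $K'$ is obtained from $K$ by bisections. If $K'$ is obtained from $K$ by star subdivisions, then the instance has a solution.
\end{lemma}

\begin{proof}
Given a solution, list the terminals one tree $T_x$ at a time, following the order of $S$. Within each tree choose an order in which the input of every wire precedes its output. The or-gate and the choice gate of $(x,y,z)$ each have $m\in T_x$, $r\in T_y$ and $q\in T_z$, so in both gates $r$ lies between $m$ and $q$. Now apply Lemmas \ref{wire}, \ref{or} and \ref{choice} and Proposition \ref{glue}.

Conversely, given a sequence, let $t(x)$ be the time at which $e_x$ is subdivided. Lemmas \ref{wire} and \ref{or}, applied to the first assembly of $(x,y,z)$, give $\min(t(x),t(z))<t(y)$. Lemmas \ref{wire} and \ref{choice}, applied to the second, give $t(y)<\max(t(x),t(z))$. So ordering $S$ by $t$ solves the instance.
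\end{proof}

\subsection{\sc Step III - The morphism}
Let $f:Y\to X$ be the toric morphism given by the subdivision $\Sigma_0[K']$ of $\Sigma_0$. Both fans are smooth and complete, and for fixed $n$ they can be written down in polynomial time. The variety $X$ is projective, being an iterated blow-up of a product of projective varieties.

In each cone $\tau+\rho$ of $\Sigma_0$, the face $\tau$ lies in a gate, and every gate of $K$ is produced by bisections. Thus $f$ has property (1) of Theorem \ref{main1}. By Lemma \ref{orders} and Proposition \ref{extend}, it has property (2), and the first alternative there holds exactly when the instance has a solution.

\subsection{\sc Step IV - Projectivity}

\begin{lemma}
The variety $Y$ is projective, whether or not the instance has a solution.
\end{lemma}

\begin{proof}
Call a function on a subdivided cone \emph{strictly concave} if it is concave and its maximal domains of linearity are the maximal cones of the subdivision. By the toric criterion for relative ampleness \cite[\S7.2]{CLS}, it suffices to find a continuous rational piecewise linear function that is strictly concave, with respect to $\Sigma_0[K']$, on each cone of $\Sigma_0$.

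We first work on a single gate, with functions vanishing on its original rays. Write $x_a,x_b,\dots$ for the coordinates dual to these rays. On a wire, for any $\alpha>\beta>0$, the function
\[
(\alpha-\beta)\min(x_a,x_b)+\beta\min(x_a,x_b+x_c)
\]
is strictly concave, with value $\alpha$ at the input and $\beta$ at the output.

The or-gate and the choice gate are produced by star subdivisions, so each carries a strictly concave function $\psi$. We may normalize $\psi$ to vanish on the original rays, and scale it to be as small as we like. Adding a concave function that is linear on every cone of the subdivision preserves strict concavity. On the or-gate we may add nonnegative multiples of
\[
\min(x_a,x_b),\quad \min(x_a,x_c),\quad \min(x_b,x_a+x_c),\quad \min(x_c,x_a+x_b),
\]
because the gate refines the fans obtained by inserting $m,r$ and by inserting $q,r$. Their values at $(m,r,q)$ are $(1,0,0)$, $(0,0,1)$, $(1,1,0)$ and $(0,1,1)$. On the choice gate we may add nonnegative multiples of
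\[
\min(x_a,x_b),\qquad\min(x_b,x_c),\qquad\min(x_c,x_d),
\]
because each of $m,r,q$ begins a sequence producing the gate. Their values at $(m,r,q)$ are the three unit vectors. In both cases $(1,1,1)$ is interior to the cone spanned by the value vectors. So every triple of terminal values sufficiently close to $(1,1,1)$ is attained by a strictly concave function.

Since the wires form a forest, we can give the terminals rational values arbitrarily close to $1$ that decrease from the input to the output of each wire. Choose a rational strictly concave function with these values on each gate. These functions agree on common cones, and define a function $\varphi$ on $K$. On a cone $\tau+\rho$ of $\Sigma_0$, compose $\varphi$ with the projection onto $\tau$ along $\rho$. This gives the required function.
\end{proof}

\subsection{\sc Step V - Proof of Theorem \ref{main1}}

\begin{proof}
By Lemma \ref{toric} and Step III, the morphism $f$ is a composition of blow-ups along smooth centers if and only if the instance has a solution. Together with Step IV and Theorem \ref{betw}, this proves NP-hardness under conditions (1) and (2).

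By Lemma \ref{toric}, a factorization is certified by an order on the new rays. To check it, perform the star subdivisions, verify that each new ray is the sum of the generators of a cone, and compare the result with the fan of $Y$. This takes polynomial time, so the problem is in NP.
\end{proof}

\section{Triangulations of a simplex}

Cables cannot pass one another in the plane, so for Theorem \ref{main2} we reduce from Theorem \ref{sat}. Fix a formula of the kind described there, and a plane drawing of its incidence graph.

\subsection{\sc Step I - A plane circuit}
We construct a directed plane graph $H$ whose vertices are gates. Its edges run from outputs to inputs.

For each variable, number its occurrences $1,2,3$ so that $1$ and $2$ have the same sign. Along the edge of the incidence graph belonging to occurrence $j$, draw a \emph{literal edge} $\ell_j$ directed from the variable to the clause. For $j=1,2$, draw two \emph{return edges} directed from clause to variable. The edge $\theta_j$ runs beside $\ell_j$ and the edge $\theta_j'$ runs beside $\ell_3$, and both arrive in the sector between $\ell_j$ and $\ell_3$. Up to reflection, the cyclic order around the variable is
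\[
\ell_3,\ \theta_1',\ \theta_1,\ \ell_1,\ \ell_2,\ \theta_2,\ \theta_2'.
\]
Replace the variable by five gates:
\begin{enumerate}
\item for $j=1,2$, an and-gate with inputs $\theta_j,\theta_j'$ and output $\rho_j$;
\item for $j=1,2$, a planar choice gate with input $\rho_j$ and outputs $\ell_j,\xi_j$;
\item an and-gate with inputs $\xi_1,\xi_2$ and output $\ell_3$.
\end{enumerate}
These form a tree, which can be drawn in a disc with its seven outer edges in the cyclic order above.

Replace each clause by a directed cycle, its \emph{ring}. The ring has an or-gate receiving each literal edge and a fork emitting each return edge, in the cyclic order of the drawing. Every ring has at least four vertices, and $H$ is a simple plane graph.

\subsection{\sc Step II - The triangulations}
Draw the gates as small disjoint triangles, using two adjacent triangles for a planar choice gate. Each gate has three terminals, so after a reflection if necessary they occur in the required cyclic order. For each edge of $H$, join the two corresponding sides by a quadrilateral band. Cut the band by a diagonal, and make its two triangles wires: one from the output side to the diagonal, the other from the diagonal to the input side.

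Since $H$ is simple, the $1$-skeleton of this complex is a simple plane graph, and all our triangles are faces of it. Enclose the graph in a large triangle, and add edges until it is a maximal plane graph. This does not affect the triangular faces. By \cite{FPP}, we can find in polynomial time a straight-line drawing with the same faces and polynomially bounded integer coordinates. We obtain a triangulation of a triangle containing our complex as a network $K$. Taking the cone $d-2$ times gives a triangulation $\Sigma$ of a $d$-simplex. Put $A=\Sigma_0$ and $B=\Sigma_0[K']$.

\subsection{\sc Step III - Proofs of Theorem \ref{main2} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main2}]
An order on the new vertices is again a certificate, so the problem is in NP. By Proposition \ref{extend}, it remains to show that $K'$ is obtained from $K$ by star subdivisions exactly when the formula is satisfiable.

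Given a satisfying assignment, order the edges of $H$ in three phases.
\begin{enumerate}
\item For each variable, list $\ell_1,\ell_2$ if occurrences $1$ and $2$ are true. Otherwise list $\xi_1,\xi_2,\ell_3$.
\item For each clause choose a true literal. List the edges of its ring in cyclic order, starting with the output of the or-gate receiving that literal. Then list all return edges, and then all edges $\rho_j$.
\item For each variable, list whichever of $\ell_1,\ell_2$ and $\xi_1,\xi_2,\ell_3$ was omitted in the first phase.
\end{enumerate}
At every fork the input is first. At every and-gate the output is last. At every or-gate the output is not first. At every planar choice gate the input lies between the outputs. Now replace each edge of $H$ in this list by the three terminals of its band, in their natural order. Proposition \ref{glue} gives the required sequence.

Conversely, suppose a sequence is given. Order the edges of $H$ by the times at which the diagonals of their bands are subdivided. The necessary conditions in Lemmas \ref{wire}, \ref{or}, \ref{and} and \ref{flat} all say that certain inputs precede certain outputs. Because the bands consist of wires, the same conditions hold for the edges of $H$.

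The earliest edge of a ring cannot leave a fork. So it leaves an or-gate whose literal edge is earlier still. Select that occurrence. Its literal edge precedes every edge of the ring, and hence every return edge of the clause.

Suppose that occurrences $j\in\{1,2\}$ and $3$ of one variable were both selected. Then
\[
\ell_j<\theta_j<\rho_j\qquad\text{and}\qquad \xi_j<\ell_3<\theta_j'<\rho_j .
\]
This makes the input of a planar choice gate last, contrary to Lemma \ref{flat}. Therefore the selected literals can all be made true at once, and they satisfy the formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (1), apply the construction of Section 5 to the unsolvable instance with triples $(x,y,z)$ and $(y,x,z)$.

For (2), each nontrivial blow-up or blow-down with irreducible center changes the Picard number by one. So a weak factorization of $f:Y\to X$ has length at least $\rho(Y)-\rho(X)$. This length is attained exactly when $f$ is a composition of blow-ups, and Theorem \ref{main1} applies.

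For (3), suppose that $B$ refines $A$ and has $k$ more vertices. Making $A$ and $B$ equal takes at least $k$ stellar subdivisions. Exactly $k$ suffice if and only if $B$ is obtained from $A$ by stellar subdivisions, and Theorem \ref{main2} applies.
\end{proof}

\end{document}
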